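\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\upperdens}{\overline{\mathsf{d}}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}
\renewcommand{\refname}{Bibliography}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A proof of the \Erdos{} sumset conjecture\\ by exchanging two means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Moreira, Richter and
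Robertson that a set of natural numbers with positive upper density along a
\Folner{} sequence contains the sum of two infinite sets. The proof compares
the two orders in which an invariant mean can be applied to $1_A(b+c)$. It
consists of a greedy construction and an application of Parseval's identity,
and it uses no ergodic theory and no almost periodic functions. The same
argument proves the theorem for amenable groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{History and previous results.}
\Erdos{} conjectured that positive upper density forces a set $A\subset\N$ to
contain $B+C=\{b+c:b\in B,\ c\in C\}$ for two infinite sets $B$ and $C$; see
\cite{Nat80} and \cite[p.~85]{EG80}. Nathanson~\cite{Nat80} obtained such sums
with one summand infinite and the other of any prescribed finite size.
Di~Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg~\cite{DGJLLM15} settled the
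case of density above $1/2$. The conjecture was proved by Moreira, Richter and
Robertson~\cite{MRR19}, who split $1_A$ into structured and pseudo-random parts
in two ways and studied the shifts of these parts by ultrafilters.

Host~\cite{Hos19} then found a shorter proof based on the Kronecker factor of
an ergodic system. Stronger theorems were obtained dynamically by Kra, Moreira,
Richter and Robertson \cite{KMRR24a,KMRR24b}, and Martin-Pizarro and
Palac\'in~\cite{MP26} have approached infinite sumsets through model theory.
The simplest earlier proof of the conjecture known to us is that of Kra,
Moreira, Richter and Robertson~\cite{KMRR26}. It starts from a strengthened
correspondence principle, quoted from \cite{KMRR24a}, which supplies an ergodic
system whose eigenfunctions are all continuous. It then uses the mean ergodic
theorem, conditional expectation on the Kronecker factor, and the
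Koopman--von~Neumann description of weak mixing functions.

\paragraph{Main results.}
We give a proof that needs none of these ingredients. A \textbf{\Folner{}
sequence} in $\N$ is a sequence $\Phi=(\Phi_N)$ of non-empty finite subsets of
$\N$ such that $|(\Phi_N+t)\triangle\Phi_N|/|\Phi_N|\to0$ for each $t\in\N$.
We write
\[
\upperdens_\Phi(A)=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}.
\]
The conjecture is the case $\Phi_N=\{1,\dots,N\}$ of the next theorem.

\begin{theorem}[{\cite[Theorem 1.2]{MRR19}}]\label{thm:main}
Let $\Phi$ be a \Folner{} sequence in $\N$. If $A\subset\N$ and
$\upperdens_\Phi(A)>0$, then $B+C\subset A$ for some infinite sets
$B,C\subset\N$.
\end{theorem}

With little extra work the argument also gives the non-commutative version. A
sequence $\Phi$ of non-empty finite subsets of a group $G$ is a
\textbf{two-sided \Folner{} sequence} if
$|g\Phi_N\triangle\Phi_N|/|\Phi_N|$ and $|\Phi_Ng\triangle\Phi_N|/|\Phi_N|$
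tend to $0$ for each $g\in G$. The definition of $\upperdens_\Phi$ is
unchanged.

\begin{theorem}[{\cite[Theorem 1.3]{MRR19}}]\label{thm:group}
Let $\Phi$ be a two-sided \Folner{} sequence in a countably infinite group $G$.
If $A\subset G$ and $\upperdens_\Phi(A)>0$, then $BC\subset A$ for some
infinite sets $B,C\subset G$.
\end{theorem}

We assume only general measure theory and functional analysis: the
Stone--\v{C}ech compactification, the theorems of Banach--Alaoglu,
Carath\'eodory, Radon--Nikodym and Fubini, and basic facts about Hilbert space.

\paragraph{Strategy of the proof.}
Let $\E$ be an invariant mean on $\Z$ that gives $A$ mass $\delta>0$. Means do
not obey Fubini's theorem, so the graph $\{(b,c):b+c\in A\}$ can be measured in
two different ways, by $\E_b\E_c$ and by $\E_c\E_b$. The first is described by
a kernel $k(x,y)$ with values in $[0,1]$, and the second by its transpose
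$k(y,x)$. Where the first kernel has positive mass we can add an element to
$B$, and where the second has positive mass we can add an element to $C$. Their
product is dominated by both, and this lets us alternate the two steps forever,
provided that the product is not almost everywhere zero. We prove that
\[
\iint k(x,y)\,k(y,x)\dd\mu(x)\dd\mu(y)\ge\delta^2.
\]
In an orthonormal basis the integral is $\sum k_{ij}k_{ji}$. Although $k$ need
not be symmetric, the operator it defines is symmetric on its own range,
because two means can always be exchanged in front of an inner product. In a
basis adapted to that range every term $k_{ij}k_{ji}$ is therefore zero or a
square, and one of the terms is $\delta^2$.

Several ingredients are borrowed. The role of the two orders is visible in the
ultrafilter criterion \cite[Lemma~2.1]{MRR19}, found independently by Di~Nasso
(see \cite[Proposition~3.1]{ACG19}). Choosing the elements of $B$ and $C$
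alternately goes back at least to \cite{DGJLLM15}, and an induction that
preserves positivity of a measure also drives \cite{KMRR26}. Densities are
treated as measures on the Stone--\v{C}ech compactification as in
\cite{Bei11,MRR19}, and representing a graph by a kernel on a product space is
standard in the theory of graph limits (cf.~\cite{ES12}). The exchange of means
is a classical form of Grothendieck's double limit property~\cite{Gro52}, known
in model theory as stability (cf.~\cite{Hru12}). What we believe to be new is
the use of the product $k(x,y)k(y,x)$, that is, Theorems~\ref{thm:criterion}
and~\ref{thm:positive}.

\paragraph{Structure of the paper.}
Section~\ref{sec:kernel} constructs the kernel and reduces
Theorem~\ref{thm:main} to the inequality above, which is proved in
Section~\ref{sec:positive}. Section~\ref{sec:group} proves
Theorem~\ref{thm:group}, and Section~\ref{sec:questions} raises two questions
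about the method.

\section{Kernel reformulation}\label{sec:kernel}

All functions and Hilbert spaces are real. A \textbf{mean} on $\Z$ is a
positive linear functional $\E$ on $\ell^\infty(\Z)$ with $\E1=1$. We write
$\E_nf(n)$ for $\E f$ when we wish to name the variable. Call $\E$
\textbf{invariant} if it is unchanged by both translations and reflections:
\[
\E_nf(t+n)=\E_nf(t-n)=\E_nf(n)
\qquad\text{for all }f\in\ell^\infty(\Z),\ t\in\Z.
\]
An invariant mean gives all singletons the same mass, so it vanishes on
finitely supported functions.

\begin{lemma}\label{lem:mean}
If $A\subset\N$ and $\upperdens_\Phi(A)>0$ for a \Folner{} sequence $\Phi$,
then $\E1_A>0$ for some invariant mean $\E$ on $\Z$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $|A\cap\Phi_N|/|\Phi_N|$ has a positive
limit, and let $m$ be a weak$^*$ cluster point of the sequence of means
$f\mapsto|\Phi_N|^{-1}\sum_{n\in\Phi_N}f(n)$. Then $m(1_A)>0$, and $m$ is
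translation invariant by the \Folner{} condition. Take
$\E f=\frac12m(f)+\frac12m(\check f)$, where $\check f(n)=f(-n)$.
\end{proof}

Until the end of Section~\ref{sec:positive}, fix an invariant mean $\E$ and a
set $A\subset\Z$ with $\delta\coloneqq\E1_A>0$.

Let $X$ be the Stone--\v{C}ech compactification of $\Z$. We identify each
bounded function on $\Z$ with its continuous extension to $X$, and each subset
of $\Z$ with its closure. The subsets of $\Z$ then become exactly the clopen
subsets of $X$. By compactness, a finitely additive measure on an algebra of
clopen sets is countably additive on that algebra. Carath\'eodory's theorem
therefore extends $U\mapsto\E1_U$ to a probability measure $\mu$ on the
$\sigma$-algebra generated by the clopen sets. Uniform approximation by simple
functions gives $\int u\dd\mu=\E u$ for $u\in\ell^\infty(\Z)$. Put
$\Hilb=L^2(X,\mu)$. The functions in $\ell^\infty(\Z)$ are dense in $\Hilb$,
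and for such functions $\ip uv=\E_nu(n)v(n)$.

\begin{lemma}\label{lem:kernel}
There is a measurable function $k\colon X\times X\to[0,1]$ such that, for all
$u,v\in\ell^\infty(\Z)$,
\begin{equation}\label{eq:kernel}
\E_b\E_c\,1_A(b+c)\,u(b)\,v(c)=\iint k(x,y)\,u(x)\,v(y)\dd\mu(x)\dd\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
The finite disjoint unions $D$ of clopen rectangles in $X\times X$ form an
algebra that generates the product $\sigma$-algebra. On this algebra
\[
\nu(D)\coloneqq\E_b\E_c\,1_A(b+c)\,1_D(b,c)
\]
is finitely additive, and $0\le\nu(D)\le\E_b\E_c1_D(b,c)=(\mu\times\mu)(D)$.
As above, $\nu$ extends to a measure, and $\nu\le\mu\times\mu$ by the monotone
class theorem. Let $k$ be its Radon--Nikodym derivative. Then
\eqref{eq:kernel} holds for indicator functions, and hence in general by
linearity and uniform approximation.
\end{proof}

For $u,v\in\Hilb$ denote the right-hand side of \eqref{eq:kernel} by
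$\Lambda(u,v)$, so that $|\Lambda(u,v)|\le\|u\|\|v\|$. For $v\in\Hilb$ define
$Sv\in\ell^\infty(\Z)$ by
\[
(Sv)(b)=\ip{1_{A-b}}{v}.
\]
Since $|Sv|\le\|v\|$ everywhere, $S$ is a bounded operator on $\Hilb$. In this
notation \eqref{eq:kernel} reads
\begin{equation}\label{eq:operator}
\Lambda(u,v)=\ip{u}{Sv},
\end{equation}
and by continuity this holds for all $u,v\in\Hilb$. Finally, put
\[
w(x,y)=k(x,y)\,k(y,x).
\]

\begin{theorem}\label{thm:criterion}
If $\int w\dd(\mu\times\mu)>0$, then $B+C\subset A$ for some infinite sets
$B,C\subset\Z$.
\end{theorem}

\begin{proof}
Call a pair $(U,V)$ of subsets of $\Z$ \textbf{good} if
$\int_{U\times V}w\dd(\mu\times\mu)>0$. Since $w$ is symmetric, $(U,V)$ is good
if and only if $(V,U)$ is. We claim that
\begin{quote}
if $(U,V)$ is good, then $(U,\,V\cap(A-b))$ is good for infinitely many
$b\in U$.
\end{quote}
To see this, let $\varphi(y)=1_V(y)\int_Uw(x,y)\dd\mu(x)$. Then $\varphi\ge0$
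and $\int\varphi\dd\mu>0$, and $(S\varphi)(b)$ is the integral of $w$ over
$U\times(V\cap(A-b))$. From \eqref{eq:operator} and $k\ge w$ we get
\[
\E_b\,1_U(b)\,(S\varphi)(b)
=\int\varphi(y)\int_Uk(x,y)\dd\mu(x)\dd\mu(y)
\ge\int\varphi^2\dd\mu>0.
\]
As $\E$ vanishes on finitely supported functions, $(S\varphi)(b)>0$ for
infinitely many $b\in U$. This proves the claim.

We now choose $b_1,c_1,b_2,c_2,\dots$ so that the sets
\[
U_n=\bigcap_{j\le n}(A-c_j),\qquad V_n=\bigcap_{i\le n}(A-b_i)
\]
form a good pair for every $n$. The pair $(U_0,V_0)=(\Z,\Z)$ is good by
hypothesis. If $(U_n,V_n)$ is good, the claim gives
$b_{n+1}\in U_n\setminus\{b_1,\dots,b_n\}$ such that $(U_n,V_{n+1})$ is good.
Applied to $(V_{n+1},U_n)$, it then gives
$c_{n+1}\in V_{n+1}\setminus\{c_1,\dots,c_n\}$ such that $(U_{n+1},V_{n+1})$ is
good.

If $i>j$ then $b_i\in U_{i-1}\subset A-c_j$, and if $i\le j$ then
$c_j\in V_j\subset A-b_i$. Thus $b_i+c_j\in A$ for all $i$ and $j$.
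\end{proof}

It remains to show that the hypothesis of Theorem~\ref{thm:criterion} always
holds.

\begin{theorem}\label{thm:positive}
We have $\int w\dd(\mu\times\mu)\ge\delta^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Theorem~\ref{thm:positive}]
Take $\E$ from Lemma~\ref{lem:mean}. Theorems~\ref{thm:criterion}
and~\ref{thm:positive} give infinite sets $B,C\subset\Z$ with
$B+C\subset A\subset\N$. This inclusion forces $B$ and $C$ to be bounded below,
so $B\cap\N$ and $C\cap\N$ are still infinite.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

We begin with the classical case in which two means can be exchanged.

\begin{lemma}\label{lem:exchange}
If $(\xi_a)$ and $(\eta_b)$ are bounded families in $\Hilb$, then
$\E_b\E_a\ip{\xi_a}{\eta_b}=\E_a\E_b\ip{\xi_a}{\eta_b}$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem there are $\xi,\eta\in\Hilb$ with
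$\E_a\ip{\xi_a}{\zeta}=\ip\xi\zeta$ and $\E_b\ip{\zeta}{\eta_b}=\ip\zeta\eta$
for all $\zeta\in\Hilb$. Both iterated means equal $\ip\xi\eta$.
\end{proof}

Let $W$ be the closure in $\Hilb$ of the range of $S$. It contains the
constants, because $S1=\delta$.

\begin{lemma}\label{lem:symmetric}
If $u,v\in W$, then $\Lambda(u,v)=\Lambda(v,u)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $u=Sf$ and $v=Sg$ with
$f,g\in\ell^\infty(\Z)$. Translation invariance gives
\[
v(a-b)=\E_t\,1_A(a-b+t)\,g(t)=\E_t\,1_A(a+t)\,g(b+t).
\]
Hence $1_A(a)\,u(b)\,v(a-b)=\ip{\xi_a}{\eta_b}$ for the bounded families
$\xi_a(t)=1_A(a)1_A(a+t)$ and $\eta_b(t)=u(b)g(b+t)$. Substituting $c=a-b$ in
the inner mean of \eqref{eq:kernel} and applying Lemma~\ref{lem:exchange}, we
obtain
\[
\Lambda(u,v)=\E_b\E_a\,1_A(a)\,u(b)\,v(a-b)
=\E_a\,1_A(a)\,\E_b\,u(b)\,v(a-b).
\]
In the same way
\[
\Lambda(v,u)=\E_a\,1_A(a)\,\E_b\,v(b)\,u(a-b).
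\]
For each $a$, the reflection $b\mapsto a-b$ shows that the two inner means are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose an orthonormal basis of $W$ containing the constant function $1$, and
extend it to an orthonormal basis $(e_i)$ of $\Hilb$, possibly uncountable. The
products $e_i(x)e_j(y)$ form an orthonormal basis of $L^2(\mu\times\mu)$. In
this basis $k(x,y)$ has coefficients $\Lambda(e_i,e_j)$ and $k(y,x)$ has
coefficients $\Lambda(e_j,e_i)$. By Parseval's identity,
\[
\int w\dd(\mu\times\mu)=\sum_{i,j}\Lambda(e_i,e_j)\,\Lambda(e_j,e_i).
\]
If $e_i$ or $e_j$ is orthogonal to $W$, the corresponding term vanishes by
\eqref{eq:operator}. Otherwise both lie in $W$, and the term is a square by
Lemma~\ref{lem:symmetric}. The sum is therefore at least
$\Lambda(1,1)^2=\delta^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
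Let $A=\N$, so that $\delta=1/2$. Every translate of $A$ differs from $A$ by a
finite set, and so $k(x,y)=1_A(y)$. Thus $k$ need not be symmetric, and
equality can hold in Theorem~\ref{thm:positive}.
\end{example}

\section{The proof over amenable groups}\label{sec:group}

In a non-commutative group the second kernel need not be the transpose of the
first, so we carry both. Let $G$, $\Phi$ and $A$ be as in
Theorem~\ref{thm:group}. The proof of Lemma~\ref{lem:mean}, with
$\check f(t)=f(t^{-1})$, gives a mean $\E$ on $G$ that is invariant under left
translations, right translations and inversion, and has
$\delta\coloneqq\E1_A>0$. It vanishes on finitely supported functions because
$G$ is infinite.

The construction of $X$, $\mu$ and $\Hilb$ and the proofs of
Lemmas~\ref{lem:kernel} and~\ref{lem:exchange} use no property of the group
operation. We therefore have kernels $k,k'\colon X\times X\to[0,1]$ whose
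bilinear forms $\Lambda,\Lambda'$ on $\Hilb$ satisfy
\begin{align*}
\Lambda(u,v)&=\E_b\E_c\,1_A(bc)\,u(b)\,v(c),\\
\Lambda'(u,v)&=\E_c\E_b\,1_A(bc)\,u(b)\,v(c)
\end{align*}
for $u,v\in\ell^\infty(G)$. Put $(Sv)(b)=\ip{1_{b^{-1}A}}{v}$ and
$(S'u)(c)=\ip{1_{Ac^{-1}}}{u}$. As in \eqref{eq:operator},
\begin{equation}\label{eq:operatorG}
\Lambda(u,v)=\ip{u}{Sv},\qquad\Lambda'(u,v)=\ip{S'u}{v}
\qquad\text{for all }u,v\in\Hilb.
\end{equation}
Let $w(x,y)=k(x,y)\,k'(x,y)$.

\begin{theorem}\label{thm:positiveG}
We have $\int w\dd(\mu\times\mu)\ge\delta^2$.
\end{theorem}

\begin{proof}
Let $W$ and $W'$ be the closures of the ranges of $S$ and $S'$. Both contain
the constants, since $S1=S'1=\delta$. If $u=Sf$ and $v=S'g$ with
$f,g\in\ell^\infty(G)$, then left and right invariance give, respectively,
\[
u(ac^{-1})=\E_t\,1_A(at)\,f(ct),\qquad
v(b^{-1}a)=\E_t\,1_A(ta)\,g(tb).
\]
These are inner products of bounded families, so Lemma~\ref{lem:exchange}
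yields
\begin{align*}
\Lambda(u,v)&=\E_b\E_a\,1_A(a)\,u(b)\,v(b^{-1}a)
 =\E_a\,1_A(a)\,\E_b\,u(b)\,v(b^{-1}a),\\
\Lambda'(u,v)&=\E_c\E_a\,1_A(a)\,u(ac^{-1})\,v(c)
 =\E_a\,1_A(a)\,\E_c\,u(ac^{-1})\,v(c).
\end{align*}
The substitution $b=ac^{-1}$ preserves $\E$ and identifies the two right-hand
sides. By continuity, $\Lambda=\Lambda'$ on $W\times W'$.

Extend orthonormal bases of $W$ and $W'$, each containing $1$, to orthonormal
bases $(e_i)$ and $(e_j')$ of $\Hilb$. Parseval's identity gives
\[
\int w\dd(\mu\times\mu)=\sum_{i,j}\Lambda(e_i,e_j')\,\Lambda'(e_i,e_j').
\]
By \eqref{eq:operatorG} a term vanishes if $e_i\perp W$ or $e_j'\perp W'$. The
remaining terms are squares, and one of them is $\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Call $(U,V)$ good if $\int_{U\times V}w\dd(\mu\times\mu)>0$. For a good pair
put
\[
\varphi(y)=1_V(y)\int_Uw(x,y)\dd\mu(x),\qquad
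\psi(x)=1_U(x)\int_Vw(x,y)\dd\mu(y).
\]
Since $k\ge w$ and $k'\ge w$, it follows from \eqref{eq:operatorG} that
\[
\E_b\,1_U(b)\,(S\varphi)(b)\ge\|\varphi\|^2>0,\qquad
\E_c\,1_V(c)\,(S'\psi)(c)\ge\|\psi\|^2>0.
\]
Hence $(U,\,V\cap b^{-1}A)$ is good for infinitely many $b\in U$, and
$(U\cap Ac^{-1},\,V)$ is good for infinitely many $c\in V$.

The pair $(G,G)$ is good by Theorem~\ref{thm:positiveG}. Starting from it and
alternating these two steps, we find distinct elements $b_1,b_2,\dots$ and
distinct elements $c_1,c_2,\dots$ with
\[
b_i\in\bigcap_{j<i}Ac_j^{-1},\qquad c_j\in\bigcap_{i\le j}b_i^{-1}A.
\]
Thus $b_ic_j\in A$ for all $i$ and $j$.
\end{proof}

The \Folner{} sequence served only to produce the mean. The conclusion
therefore holds in any infinite group, countable or not, for every set that has
positive mass under a mean invariant under left and right translations.

\section{Open questions}\label{sec:questions}

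Two strengthenings of Theorem~\ref{thm:main} are natural tests for the method.
Under the same hypothesis, $A$ contains a sum $B_1+\dots+B_r$ of $r$ infinite
sets for every $r$ \cite{KMRR24a}, a result that Li and Su~\cite{LS26} have
extended to countably infinite abelian groups. Moreover, some translate of $A$
contains $\{b+b':b,b'\in B,\ b\ne b'\}$ for an infinite set
$B$~\cite{KMRR24b}.

\begin{question}
Can the theorem on $r$ summands be proved by comparing the $r!$ orders in which
an invariant mean can be applied to $1_A(b_1+\dots+b_r)$?
\end{question}

\begin{question}
Does the theorem of \cite{KMRR24b} have a proof that uses only the tools of
Sections~\ref{sec:kernel} and~\ref{sec:positive}?
\end{question}

\end{document}
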